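\documentclass[11pt]{amsart}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\PD}{\mathrm{P}\Delta}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\dl}{\mathrm{dl}}
\newcommand{\dll}{\mathrm{dl}^*}

\begin{document}
\title[The derived series of a maximal subgroup]{On the derived series of the maximal subgroups\\of almost simple groups: a short proof}
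\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Medina Capilla and Sabatini showed that the derived series of a maximal subgroup of a finite almost simple group is constant after $10$ steps, and after $9$ steps apart from one class of subgroups of $\Fi_{23}$. We give a short proof, which needs no machine computation and no classification of the non-local maximal subgroups of the exceptional groups. We also show that a point stabilizer in a non-simple primitive perfect group has perfect derived subgroup.
\end{abstract}

\maketitle

\section{Introduction}

The maximal subgroups of the finite almost simple groups are described by long lists, but they have some properties that can be stated in one line. For instance, Burness, Liebeck and Shalev \cite{BLS13} bounded their number of generators by an absolute constant, and Sabatini \cite[Th.~1.4]{Sab26} deduced from the tables of Li and Zhang \cite{LZ11} that the solvable ones have derived length at most $10$. Medina Capilla and Sabatini \cite[Th.~1.1]{MS26} then removed the solvability hypothesis. Below, $H=H^{(0)}\geqslant H^{(1)}\geqslant\cdots$ is the derived series of $H$.

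\begin{theorem}\label{thMain}
Let $H$ be a maximal subgroup of a finite almost simple group $G$. Then $H^{(10)}$ is perfect. Moreover, $H^{(9)}$ is perfect, except when $G=\Fi_{23}$ and $H$ is solvable.
\end{theorem}

The solvable maximal subgroup of $\Fi_{23}$ is known to have derived length exactly $10$ (see \cite[Sec.~7]{DE15}), so the bound is sharp.

The purpose of this paper is to give a simpler proof of Theorem~\ref{thMain}. The argument in \cite{MS26}, the only one we know of, works through the maximal subgroups type by type, and obtains finer bounds for many of them. We aim only at the bound $9$, and this allows us to replace most of the case analysis with four observations.
\begin{itemize}
\item In an exceptional group, a subgroup can permute at most $16$ commuting simple groups transitively. This settles all the non-local subgroups.
\item One Frattini argument reduces the parabolic subgroups and the subgroups of maximal rank to the Weyl group.
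\item In types $B_2$, $G_2$ and $D_4$ the bound holds for \emph{every} subgroup, so triality needs no attention.
\item Seven of the eight Aschbacher classes obey a single estimate.
\end{itemize}
As a result we do not use the Liebeck--Seitz theorem \cite{LS90}, the tables of \cite{LSS92,BHR13,LZ11}, the main theorem of \cite{LPS87}, the solvable case \cite{Sab26}, or any calculation in Magma or GAP. All of these enter the original proof. Like that proof, ours depends on the Classification of the Finite Simple Groups. On maximal subgroups we quote the O'Nan--Scott theorem, Aschbacher's theorem, the theorem of \cite{CLSS92} on local subgroups, and the published lists for the sporadic groups.

Some ideas are taken from \cite{MS26}: the invariant $\dll$ and its formal properties (Lemma~\ref{lemBasic}), the use of Newman's bounds in small dimension, the treatment of the alternating groups, and the estimates for unipotent radicals and Levi factors. We include their proofs. Passing from a subgroup of maximal rank to the Weyl group is a standard device, which also underlies \cite{LSS92}.

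In \cite[Th.~1.2]{MS26} the conclusion of Theorem~\ref{thMain} is extended to the point stabilizers of primitive perfect groups. This extension follows from Theorem~\ref{thMain} and the next result, proved in Section~\ref{sec4}.

\begin{theorem}\label{thPerf}
Let $G$ be a finite primitive perfect group with point stabilizer $H$. If $G$ is not simple, then $H'$ is perfect.
\end{theorem}

\section{Preliminaries}\label{sec2}

\subsection{A generalized derived length}

For a finite group $K$, let $K^{(\infty)}$ be the last term of its derived series. Following \cite{MS26}, we put $\dll(K)=\dl(K/K^{(\infty)})$, where $\dl$ denotes derived length. Thus $K^{(n)}$ is perfect if and only if $n\geq\dll(K)$. This invariant does not increase on quotients, and on a direct product it is the maximum of its values on the factors.

\begin{lemma}\label{lemBasic}
Let $K$ be a finite group.
\begin{itemize}
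\item[(i)] If $N\unlhd K$, then $\dll(K)\leq\dll(N)+\dll(K/N)$.
\item[(ii)] If $K^{(\infty)}\leqslant H\leqslant K$, then $\dll(H)\leq\dll(K)$.
\item[(iii)] $\dll(K)\leq\dl(Q)$ for some solvable subgroup $Q$ of $K$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $a=\dll(K/N)$ and $b=\dll(N)$. Then $K^{(a)}\leqslant NK^{(\infty)}$, and hence $K^{(a+b)}\leqslant N^{(b)}K^{(\infty)}=K^{(\infty)}$.

(ii) Here $H^{(\infty)}=K^{(\infty)}$, and $H/K^{(\infty)}\leqslant K/K^{(\infty)}$.

(iii) Take $Q$ minimal with $K=QK^{(\infty)}$. Then $Q\cap K^{(\infty)}$ lies in every maximal subgroup of $Q$, so it is nilpotent. Thus $Q$ is solvable, and it maps onto $K/K^{(\infty)}$.
\end{proof}

We use (i) without further mention. Recall also that a nilpotent group of class less than $2^d$, and in particular a $p$-group of order at most $p^{2^d}$, has derived length at most $d$. We quote two classical bounds.

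\begin{theorem}\label{thSolv}
Let $Q$ be a solvable group.
\begin{itemize}
\item[(i)] {\rm(Newman \cite{New72})} If $Q$ is linear of degree at most $2$, $4$, $7$ or $8$ over some field, then $\dl(Q)$ is at most $4$, $6$, $7$ or $8$, respectively.
\item[(ii)] {\rm(Dixon \cite{Dix68})} If $Q\leqslant\Sym(n)$, then $\dl(Q)\leq\frac52\log_3n$. In particular, $\dl(Q)\leq4$ if $n\leq8$, and $\dl(Q)\leq6$ if $n\leq16$.
\end{itemize}
\end{theorem}

\subsection{Finite simple groups}

Let $T$ be a simple group of Lie type in characteristic $p$. We count the Tits group as sporadic, and we regard $\Alt(6)\cong\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$. Then $T=O^{p'}(X_\sigma)$, where $X$ is a simple adjoint algebraic group over $k=\overline{\mathbb F}_p$ and $\sigma$ is a Steinberg endomorphism. The following facts can be found in \cite[Sec.~1.15 and 2.5]{GLS98}.

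The group $X_\sigma/T$ is abelian. The group $\Aut(T)/X_\sigma$ is metabelian, and it is abelian unless $X$ has type $D_4$. The remaining non-abelian simple groups have $|\Out(T)|\leq2$, so that
\begin{equation}\label{eqOut}
\dl(\Out(T))\leq3\quad\text{for every finite simple group }T.
\end{equation}

We have $\Aut(T)=\mathcal A/\langle\sigma\rangle$, where $\mathcal A$ is the centralizer of $\sigma$ in the group generated by the inner, field and graph automorphisms of the abstract group $X$. So $\Aut(T)$ permutes the closed $\sigma$-stable subgroups of $X$, and normalizers of such subgroups refer to this action.

Let $S$ be a $\sigma$-stable maximal torus of $X$, with root system $\Phi$ and Weyl group $W$. Let $\widehat W$ be the group of isometries of $\mathbb R\Phi$ that permute the rays $\mathbb R_{>0}\alpha$, $\alpha\in\Phi$. Then $\widehat W/W$ is the symmetry group of the Coxeter diagram, and has order at most $2$ unless $X$ has type $D_4$. The action on the characters of $S$ gives a homomorphism
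\begin{equation}\label{eqWeyl}
N_{\mathcal A}(S)\longrightarrow\mathbb R_{>0}\times\widehat W
\end{equation}
with kernel $S_\sigma$, and an element permutes the root subgroups $U_\alpha$ as its image permutes the rays. (The standard field automorphisms act as the scalars $p^i$.)

\begin{proposition}\label{propFrat}
Let $D$ be a closed connected $\sigma$-stable subgroup of $X$ of maximal rank, let $L=O^{p'}(D_\sigma)$, and let $L\leqslant H\leqslant N_{\Aut(T)}(D)$. Choose a maximal torus and a Borel subgroup $S\leqslant B$ of $D$, both $\sigma$-stable. Let $N=N_H(S)\cap N_H(B)$, let $\widetilde N$ be its preimage in $\mathcal A$, and let $J$ be the image of $\widetilde N$ in $\widehat W$. Then $H=LN$ and
$$\dll(H)\>\leq\>\dll(L)+1+\max\{1,\dll(J)\}.$$
\end{proposition}
\begin{proof}
By the Lang--Steinberg theorem, $\sigma$-stable pairs $(S,B)$ exist and $D_\sigma$ permutes them transitively. Since $D_\sigma=LS_\sigma$, so does $L$, and therefore $H=LN$.

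Let $d=\max\{1,\dll(J)\}$. As $d\geq1$, the image of $\widetilde N$ under \eqref{eqWeyl} has $d$-th derived subgroup $1\times J^{(d)}$, which is perfect. The group $N/(N\cap S_\sigma)$ is a quotient of this image, and $S_\sigma$ is abelian. Hence $\dll(H/L)\leq\dll(N)\leq1+d$.
\end{proof}

\begin{lemma}\label{lemRed}
If $D\leqslant X$ is connected, reductive and $\sigma$-stable, then $\dll(O^{p'}(D_\sigma))\leq4$.
\end{lemma}
\begin{proof}
This group is a central product of groups of Lie type. By \cite[Th.~2.2.7]{GLS98}, each factor has perfect derived subgroup, or is a quotient of $\SL_2(2)$, $\SL_2(3)$, ${}^2B_2(2)=5{:}4$ or $\SU_3(2)=3^{1+2}{:}Q_8$.
\end{proof}

\begin{lemma}\label{lemSmall}
If $X$ has type $B_2$, $G_2$ or $D_4$, then $\dll(H)\leq9$ for every $H\leqslant\Aut(T)$.
\end{lemma}
\begin{proof}
Since $\Aut(T)/X_\sigma$ is metabelian, by Lemma~\ref{lemBasic}(iii) it suffices to show that finite solvable subgroups of $X$ have derived length at most $7$. In types $B_2$ and $G_2$ we have $X\leqslant\GL_7(k)$, and Theorem~\ref{thSolv} applies. In type $D_4$, $X$ is the quotient of the connected group $\SO_8(k)$ by its scalars. Suppose that $Q\leqslant\SO_8(k)$ is finite and solvable, and that $A=Q^{(7)}$ is not scalar. Using Theorem~\ref{thSolv} throughout, we derive the contradiction $\dl(Q)\leq7$.

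If $O_p(Q)\neq1$, then $Q$ lies in a maximal parabolic subgroup by the Borel--Tits theorem. Either this has abelian unipotent radical and its Levi factor is a central quotient of $\GL_1\times\SL_4$, or the radical has class $2$ and the Levi factor is a central quotient of $\GL_1\times(\SL_2)^3$. So $\dl(Q)\leq\max\{1+6,\,2+4\}$.

If $O_p(Q)=1$, then $A$ is an abelian $p'$-group, because $\dl(Q)\leq8$. So $k^8$ is the direct sum of $t\geq2$ weight spaces of $A$, which are permuted by $Q$. If this action is intransitive, then $Q$ embeds in $\GL_7(k)\times\GL_7(k)$. Otherwise $t$ is $2$, $4$ or $8$, and $\dl(Q)$ is at most $6+1$, $4+3$ or $1+4$, respectively.
\end{proof}

Finally, a \emph{classical geometry} is a finite vector space $V$ with the zero form or a non-degenerate unitary, symplectic or quadratic form. As in \cite[Ch.~2]{KL90}, $I(V)$ and $\Delta(V)$ are its groups of isometries and similarities, and $\Omega(V)\leqslant I(V)$ is the corresponding group $\SL$, $\SU$, $\Sp$ or $\Omega$. The quotients $\Delta(V)/I(V)$ and $I(V)/\Omega(V)$ are abelian. The prefix $\mathrm P$ denotes reduction modulo scalars.

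\begin{lemma}\label{lemGeom}
For every classical geometry $V$ we have $\dll(\PD(V))\leq4$.
\end{lemma}
\begin{proof}
By \cite[Prop.~2.9.1 and 2.9.2]{KL90}, $\PO(V)$ is perfect, abelian, or one of
$$\Sym(3),\quad\Alt(4),\quad\Sym(6),\quad\Sym(3)^2,\quad\Alt(4)^2,\quad\PSU_3(2)=3^2{:}Q_8.$$
In the last case $|\PD(V):\PO(V)|=3$, and we get the bound $3+1$. In all other cases we get $2+2$.
\end{proof}

\section{Proof of Theorem~\ref{thMain}}\label{sec3}

Let $T$ be the socle of $G$. If $T\leqslant H$, or if $H$ is almost simple, then $\dll(H)\leq3$ by \eqref{eqOut}, so we exclude both cases. In particular, $H=N_G(R)$ whenever $1\neq R\unlhd H$. Every $K\leqslant\Aut(T)$ satisfies $K^{(\infty)}\leqslant T$, so Lemma~\ref{lemBasic}(ii) gives
\begin{equation}\label{eqOver}
\dll(G\cap K)\>\leq\>\dll(K).
\end{equation}

When $T$ is of Lie type, Lemma~\ref{lemSmall} allows us to assume that $X$ is not of type $B_2$, $G_2$ or $D_4$. We call $H$ \emph{parabolic} if it normalizes a proper $\sigma$-stable parabolic subgroup of $X$, and we leave this case to Section~\ref{secPar}.

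\subsection{$T$ is alternating}

Here $G\leqslant\Sym(n)$, since $n\neq6$. By the O'Nan--Scott theorem \cite[Ch.~4]{DM96} we have $H=G\cap K$, where $K$ is one of
$$\Sym(m)\times\Sym(n-m),\quad\Sym(m)\wr\Sym(t),\quad\AGL_m(r),\quad Y^t.(\Out(Y)\times\Sym(t)),$$
with $r$ prime and $Y$ non-abelian simple. We always have $\dll(\Sym(m))\leq3$ and $\dll(\GL_m(r))\leq4$. Hence $\dll(H)\leq\dll(K)\leq6$.

\subsection{$T$ is a classical group}

Let $T=\PO(V)$. As $B_2$ and $D_4$ are excluded, $\PD(V)$ is normal in $\Aut(T)$ with abelian quotient. Aschbacher's theorem (\cite{Asc84}, see \cite[Th.~1.2.1 and Ch.~4]{KL90}) gives $H\cap\PD(V)=G\cap K$, where $K$ either lies in the class $\mathscr C_6$ of $\PD(V)$, or is the full stabilizer in $\PD(V)$ of a structure in Table~\ref{tabCl}. By \eqref{eqOver} it suffices to prove that $\dll(K)\leq8$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
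\toprule
Class & Structure & Attached geometries\\
\midrule
$\mathscr C_1,\mathscr C_2$ & $V=V_1\perp\cdots\perp V_t$ (the form may be zero) & $V_1,\ldots,V_t$\\
$\mathscr C_4,\mathscr C_7$ & $V=V_1\otimes\cdots\otimes V_t$ & $V_1,\ldots,V_t$\\
$\mathscr C_2$ & $V=V_1\oplus V_2$, with $V_1,V_2$ totally singular & $V_1$\\
$\mathscr C_1$ & a non-singular point $\langle v\rangle$ ($V$ orthogonal, $p=2$) & $v^\perp/\langle v\rangle$\\
$\mathscr C_3,\mathscr C_5,\mathscr C_8$ & a geometry $V_\sharp$ over a larger, smaller or equal field & $V_\sharp$\\
\bottomrule
\end{tabular}
\medskip
\caption{The non-parabolic geometric structures, other than $\mathscr C_6$.}\label{tabCl}
\end{table}

In class $\mathscr C_6$, $K$ has an abelian normal subgroup whose quotient is the isometry group of a classical geometry. So $\dll(K)\leq1+1+4$ by Lemma~\ref{lemGeom}.

In the other classes, let $K_0\unlhd K$ consist of the elements that fix each summand or tensor factor, and that in class $\mathscr C_3$ are linear over the larger field. Then $K/K_0$ is cyclic or the full group $\Sym(t)$. Letting $U$ run over the attached geometries, we have a natural homomorphism
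$$K_0\longrightarrow\prod_U\PD(U).$$
Its kernel is abelian: it has order $2$ in the fourth row, and otherwise it consists of maps that are scalar on each summand, on each tensor factor, or on $V_\sharp$. Its image contains $\prod_U\PO(U)$, because isometries of the attached geometries give rise to isometries of $V$. By Lemmas~\ref{lemBasic}(ii) and \ref{lemGeom}, the image has $\dll\leq4$. Therefore $\dll(K)\leq1+4+3=8$.

\subsection{$T$ is exceptional}

Now $X$ has type $F_4$, $E_6$, $E_7$ or $E_8$.

Suppose first that $T\cap H$ has no non-trivial abelian normal subgroup. Its socle $Y$ is then a (possibly empty) direct product of non-abelian simple groups, and $C_{T\cap H}(Y)=1$. So $H/Y$ embeds in $\Out(Y)\times\Out(T)$.

Consider an $H$-orbit of length $m$ on the simple factors of $Y$, and a prime $r\neq p$ dividing their common order. Then $T$ has an elementary abelian subgroup $E$ of order $r^m$. An abelian $p'$-subgroup of $X_\sigma$ normalizes a maximal torus $S$ of $X$ \cite[II.5.16]{SS70}. Now $E\cap S$ has rank at most $8$, and so does $E/(E\cap S)\leqslant W\leqslant\GL_8(\mathbb C)$. Thus $m\leq16$.

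Let $Q\leqslant H/Y$ be solvable. By Theorem~\ref{thSolv}(ii), $Q^{(6)}$ fixes every simple factor of $Y$, so it embeds in a direct product of outer automorphism groups of simple groups. Hence $Q^{(9)}=1$ by \eqref{eqOut}. Since $Y$ is perfect, Lemma~\ref{lemBasic}(iii) gives $\dll(H)\leq9$.

We may now assume that $H=N_G(E)$ for an elementary abelian subgroup $1\neq E\leqslant T$. We need the following part of the theorem of Cohen, Liebeck, Saxl and Seitz.

\begin{theorem}[{\cite[Th.~1 and Tab.~1]{CLSS92}}]\label{thLocal}
In this situation, if $H$ is not parabolic, then one of the following holds:
\begin{itemize}
\item[(i)] $H=N_G(D)$ for a connected reductive $\sigma$-stable subgroup $D$ of $X$ of maximal rank;
\item[(ii)] $E$ can be chosen so that $C=C_{X_\sigma}(E)$ is $E$, a special group, or the direct product of $E$ and an almost simple group, and so that $N_{X_\sigma}(E)/C\cong\SL(E)$ unless $E$ has rank $2$.
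\end{itemize}
\end{theorem}

In case (ii) we have $\dll(C)\leq3$. Moreover $\dll(N_{X_\sigma}(E)/C)\leq4$, as this group is perfect or linear of degree $2$. Since $\Aut(T)/X_\sigma$ is abelian, \eqref{eqOver} gives $\dll(H)\leq8$.

In case (i), among the connected reductive $\sigma$-stable subgroups $D$ of maximal rank with $O^{p'}(D_\sigma)\leqslant H\leqslant N_G(D)$, choose one of largest dimension. We apply Proposition~\ref{propFrat} and keep its notation. If $D$ is a torus, then $L=1$ and $J\leqslant\GL_8(\mathbb R)$, so $\dll(H)\leq0+1+8$ by Lemma~\ref{lemBasic}(iii) and Theorem~\ref{thSolv}(i).

Otherwise $L\neq1$, and $\dll(L)\leq4$ by Lemma~\ref{lemRed}. It suffices to show that the solvable subgroups of $J$ have derived length at most $4$, for then $\dll(H)\leq4+1+4$. Let $\Psi\neq\varnothing$ be the set of simple roots of $D$ determined by $(S,B)$. The group $J$ permutes the corresponding rays.

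If $X$ has type $F_4$, then $J$ embeds in $\Sym(\Psi)\times\mathrm O(\Psi^\perp)\leqslant\Sym(4)\times\mathrm O_3(\mathbb R)$. The finite solvable subgroups of this group have derived length at most $3$.

In types $E_6$, $E_7$ and $E_8$, we claim that no root is orthogonal to $\Psi$. Let $M=\langle U_\beta:\beta\in\Phi\cap\Psi^\perp\rangle$. The sum of two orthogonal roots is never a root in these types, so $M$ centralizes $D'$. Thus $DM$ is a connected reductive group. It is invariant under $L$ and $\widetilde N$, and $\sigma\in\widetilde N$, so it is $\sigma$-stable and normalized by $H=LN$. Also $DM$ normalizes $D'$ and $L=O^{p'}((D')_\sigma)$, so
$$O^{p'}((DM)_\sigma)\>\leqslant\>N_T(L)\>\leqslant\>H.$$
The choice of $D$ now forces $M\leqslant D$, which proves the claim.

The pointwise stabilizer of $\Psi$ in $W$ is generated by the reflections it contains \cite[Th.~1.12]{Hum90}, so it is trivial by the claim. Hence $J$ embeds in $\Sym(\Psi)\times\widehat W/W\leqslant\Sym(8)\times C_2$, and Theorem~\ref{thSolv}(ii) finishes this case.

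\subsection{$H$ is a parabolic subgroup}\label{secPar}

Let $D$ be maximal among the proper $\sigma$-stable parabolic subgroups of $X$ normalized by $H$. Then $H=N_G(D)$, and we apply Proposition~\ref{propFrat} again. This time $B$ is a Borel subgroup of $X$, so $J$ is a group of symmetries of the Coxeter diagram, and $|J|\leq2$.

By the choice of $D$, the nodes deleted to obtain $D$ form a single $J$-orbit. Their coefficients in the highest root have sum at most $7$: a single coefficient is at most $6$, while an orbit of two nodes gives $2$ in types $A_n$ and $D_n$, at most $4$ in type $E_6$, and at most $7$ in type $F_4$. By the commutator formula, the unipotent radical $U$ of $D$ has class at most $7$, so $\dl(U)\leq3$. Lemma~\ref{lemRed}, applied to a $\sigma$-stable Levi factor, gives $\dll(L/U_\sigma)\leq4$. Therefore $\dll(H)\leq(3+4)+1+1=9$.

\subsection{$T$ is sporadic}

Suppose that $\dll(H)\geq10$. We first derive two conditions that can be read from the shape of $H$:
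\begin{itemize}
\item[(a)] $H$ has at least $14$ abelian composition factors;
\item[(b)] $\dll(H/P)\geq4$ for every normal subgroup $P$ of prime-power order.
\end{itemize}
For (a), note that the groups $A_i=H^{(i)}/H^{(i+1)}$, $0\leq i\leq9$, are non-trivial. If $1\leq i\leq8$, then $A_i$ and $A_{i+1}$ are not both cyclic. Indeed, by a classical argument, $H'$ would then centralize $A_{i+1}$, making $H^{(i)}/H^{(i+2)}$ central-by-cyclic and so abelian. Taking $i=1,3,5,7$, we find at least $1+4\cdot3+1$ composition factors. For (b), no prime divides $|G|$ with exponent greater than $46$, so $\dl(P)\leq6$.

The maximal subgroups of $G$ are listed in \cite[Sec.~4]{Wil17}, completed by \cite[Tab.~1]{DLP25} for the Monster and by \cite{CCN+85} for the Tits group. We test each entry against (a), and against (b) with $P$ the leading prime-power term of its shape. The only entries not excluded by their shapes are those in Table~\ref{tabSpor}. Its last two columns are obtained by adding up the layers of the shape, with $S_4$ counting $3$ and $2S_4$ counting $4$.

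\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llcc}
\toprule
$G$ & $H$ & $\dl(P)\leq$ & $\dll(H/P)\leq$\\
\midrule
$\mathrm{Suz}.2$ & $3^{2+4}{:}2(S_4\times D_8)$ & $2$ & $4$\\
$\mathrm{Co}_1$ & $3^{3+4}{:}2(S_4\times S_4)$ & $2$ & $4$\\
$\Fi_{22}$, $\Fi_{22}.2$ & $3^{1+6}{:}2^{3+4}{:}3^2{:}2$, \ $3^{1+6}{:}2^{3+4}{:}3^2{:}2.2$ & $2$ & $5$\\
$\mathrm{HN}.2$ & $5^{1+4}.2^{1+4}.5.4.2$, \ $3^4{:}2(S_4\times S_4).2$ & $2$ & $5$\\
$\mathrm{Th}$ & $[3^9].2S_4$ (two classes) & $4$ & $4$\\
$\Fi_{24}'$, $\Fi_{24}$ & $[3^{14}].(A_5\times2A_4).2$, \ $[3^{14}].(S_5\times2S_4)$ & $4$ & $4$\\
$\mathbb B$ & $[3^{11}].(S_4\times2S_4)$ & $4$ & $4$\\
$\mathbb M$ & $3^{2+5+10}.(\mathrm M_{11}\times2S_4)$ & $3$ & $4$\\
$\Fi_{23}$ & $3^{1+8}.2^{1+6}.3^{1+2}.2S_4$ & $2$ & $8$\\
\bottomrule
\end{tabular}
\medskip
\caption{The remaining subgroups for sporadic socle, in Atlas notation.}\label{tabSpor}
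\end{table}

The two bounds add up to at most $8$, except in the last row. There $G=\Fi_{23}$, $H$ is solvable, and $\dl(H)\leq10$. This proves Theorem~\ref{thMain}.\qed

\section{Perfect groups}\label{sec4}

The first step below is as in \cite[Sec.~4]{MS26}, and the last one extends a computation made there for wreath products.

\begin{proof}[Proof of Theorem~\ref{thPerf}]
Let $N$ be a minimal normal subgroup of $G$. Then $G=NH$, so $H/(N\cap H)\cong G/N$ is perfect and
$$H=(N\cap H)H^{(\infty)}.$$
We may therefore assume that $N\cap H$ is not perfect. In particular $N$ is not regular, so the normal subgroup $C_G(N)$ is intransitive, and hence trivial. Thus $N=T_1\times\cdots\times T_m$ with the $T_i$ non-abelian simple. A perfect almost simple group is simple by \eqref{eqOut}, so $m\geq2$. Since $N\cap H$ normalizes each $T_i$, the group $H^{(\infty)}$ permutes the $T_i$ transitively. It then also permutes transitively the projections $R_i\leqslant T_i$ of $N\cap H$.

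A subdirect product of non-abelian simple groups is perfect, so $R_i\neq T_i$. The group $R=R_1\times\cdots\times R_m$ is normalized by $H$, and $RH\cap N=R\neq N$. By maximality $RH=H$, that is, $R=N\cap H$. The $R_i$ are conjugate under $H^{(\infty)}$, so they have the same image in $H/H^{(\infty)}$, and this image is the whole group. As $R_1$ and $R_2$ commute, $H/H^{(\infty)}$ is abelian.
\end{proof}

\end{document}
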